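\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dbar}{\bar\partial}

\title[The Lorentz group without Morse theory]
{Higgs bundles for the Lorentz group\\ without Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

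\begin{abstract}
By varying the holomorphic structure while keeping the Higgs field fixed, we
give a short proof that the moduli space of $\SO_0(1,n)$-Higgs bundles has two
connected components. The proof applies to all $n\geq 3$ and all genera
$g\geq 1$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact connected Riemann surface of genus $g\geq 1$, with
canonical bundle $K$, and let $\SO_0(1,n)$ be the identity component of the
Lorentz group. A Higgs bundle for this group, in the sense of the theory begun
by Hitchin \cite{Hi1,Hi2}, amounts to a holomorphic special orthogonal bundle
$W$ of rank $n$ and a holomorphic map $\eta:W\to K$. Aparicio Arroyo and
Garc\'{\i}a-Prada \cite{AG} showed that the moduli space of polystable pairs
$(W,\eta)$ has two connected components when $n>1$ is odd. We give a simpler
proof of their theorem, in which the parity of $n$ plays no role.

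\begin{theorem*}[see Theorem \ref{main}]
For every $n\geq 3$, the moduli space of polystable $\SO_0(1,n)$-Higgs bundles
over $X$ has exactly two connected components. They are distinguished by the
second Stiefel--Whitney class.
\end{theorem*}

Much of the interest in this count comes from non-abelian Hodge theory (see
\cite{GGM}), which turns it into a count of the components of the moduli space
of reductive representations of $\pi_1(X)$ in $\SO_0(1,n)$. In that form the
case $n=3$, $g\geq 2$ is due to Goldman \cite{Go}. For all $n\geq 3$ and
$g\geq 2$, the components for the full group $\SO(1,n)$ were counted by
Aparicio-Arroyo, Bradlow, Collier, Garc\'{\i}a-Prada, Gothen and Oliveira
\cite{ABCGGO}; see also the survey \cite{Co}. Our contribution is therefore the
proof and not the count.

The proofs in \cite{AG} and \cite{ABCGGO} classify the local minima of the
Hitchin function. They rest on the solution of Hitchin's equations, the
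properness of that function, the description of the fixed points of the circle
action and a criterion for a fixed point to be a minimum. The singular points
of the moduli space then need separate arguments. We use none of this. If the
vector bundle $W$ is semistable, we can simply scale $\eta$ to zero. If it is
not, $\eta$ cannot vanish on the maximal destabilizing subbundle $F\subset W$.
Riemann--Roch provides a deformation of $W$ that destroys $F$, and a one-line
formula, \eqref{correction} below, corrects this deformation so that $\eta$
remains holomorphic. It follows that the pairs with $W$ semistable are dense,
and this gives the theorem. Beyond the existence of the moduli space, we need
only textbook facts about vector bundles and Quot schemes.

Several ideas here have earlier sources. For complex groups, the density of
the Higgs bundles whose underlying bundle is semistable goes back to
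\cite{Hi1}. The deformation theory of Harder--Narasimhan strata is classical
\cite{Sh,AB}. The closest argument that we know is that of Biswas, Heu and
Hurtubise \cite{BHH}, who also obstruct the Harder--Narasimhan reduction within
a restricted class of deformations, the isomonodromic ones. The connectedness
of the moduli space of orthogonal bundles of a given topological type is due to
Ramanathan \cite{Ra}, and we include the usual short argument for it. The step
that appears to be new is Lemma \ref{key}.

\section{$\SO_0(1,n)$-Higgs bundles}

In this section we fix notation and describe the families that we will use.
Throughout, $n\geq 3$. A \textbf{special orthogonal bundle} is a holomorphic
vector bundle $W$ of rank $n$ over $X$, with a non-degenerate holomorphic
symmetric bilinear form $Q$ and a trivialization of $\det W$ compatible with
$Q$. In particular $\deg W=0$. Up to smooth isomorphism, such bundles are
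classified by
$$w_2(W)\in H^2(X,\pi_1(\SO(n,\C)))\cong\Z/2.$$
We write $\so(W)$ for the bundle of endomorphisms of $W$ that are skew with
respect to $Q$.

The maximal compact subgroup of $\SO_0(1,n)$ is $\SO(n)$, and the complexified
isotropy representation is the standard action of $\SO(n,\C)$ on
$\C^n\cong(\C^n)^*$. The general definition of a $G$-Higgs bundle thus takes
the following form.

\begin{definition}
An \textbf{$\SO_0(1,n)$-Higgs bundle} is a pair $(W,\eta)$, where $W$ is a
special orthogonal bundle and $\eta\in H^0(W^*\otimes K)$.
\end{definition}

Let $\dbar$ be the Dolbeault operator of $W$ and let
$\alpha\in\Omega^{0,1}(\so(W))$. There is no integrability condition on a
Riemann surface, so
\begin{equation}\label{line}
W_t=(W,\dbar+t\alpha),\qquad t\in\C,
\end{equation}
is a holomorphic family of special orthogonal bundles. If moreover
$\eta\circ\alpha=0$, then $\eta$ is holomorphic on every $W_t$, and
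$(W_t,\eta)$ is a holomorphic family of Higgs bundles.

\section{Stability conditions}

In this section we recall what we need about semistability, first for the pair
$(W,\eta)$ and then for the vector bundle $W$.

\begin{definition}\label{semistable}
The Higgs bundle $(W,\eta)$ is \textbf{semistable} if $\deg F\leq 0$ for every
isotropic subbundle $F\subset W$ on which $\eta$ vanishes identically.
\end{definition}

\begin{remark}
This agrees with the definition by filtrations used in \cite{AG,GGM}. There
one takes filtrations $0=F_0\subset\dots\subset F_m=W$ with
$F_j^\perp=F_{m-j}$, and weights $\lambda_1\leq\dots\leq\lambda_m$ with
$\lambda_{m+1-j}=-\lambda_j$, such that $\eta(F_j)=0$ whenever $\lambda_j<0$.
The requirement is that $\sum_{j<m}(\lambda_j-\lambda_{j+1})\deg F_j\geq 0$.
Now $\deg F_j=\deg F_{m-j}$, and if $\lambda_j<\lambda_{j+1}$ then $\lambda_j$
or $\lambda_{m-j}$ is negative. So Definition \ref{semistable} makes each term
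of the sum non-negative. For the converse, take
$0\subset F\subset F^\perp\subset W$ with weights $-1,0,1$.
\end{remark}

Let $\M$ be the moduli space of polystable $\SO_0(1,n)$-Higgs bundles, with
its complex topology. It is constructed, one topological type at a time, as
the coarse moduli space of semistable Higgs bundles (\cite[\S2.8]{Sc}; see
also \cite{GGM}). We use only the following basic properties of this
construction.

\begin{proposition}\label{moduli}
Every semistable $(W,\eta)$ defines a point $[W,\eta]\in\M$, and every point
arises in this way. In a holomorphic family $(W_t,\eta_t)$, the parameters of
the semistable members form an open set, on which $t\mapsto[W_t,\eta_t]$ is
continuous. The sets
$$\M_c=\{[W,\eta]\mid w_2(W)=c\},\qquad c\in\Z/2,$$
are disjoint, open and closed.
\end{proposition}

The slope of a non-zero vector bundle $S$ is $\mu(S)=\deg S/\rk S$. A vector
bundle is semistable if none of its subsheaves has larger slope than it does.
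Duals of semistable bundles are semistable, and there is no non-zero map from a
semistable bundle to a semistable bundle of smaller slope. We measure the
instability of the vector bundle $W$ by
$$\tau(W)=\max\{(\mu(S),\rk S)\mid 0\neq S\subset W\text{ a coherent
subsheaf}\},$$
where pairs are ordered lexicographically. Since $\deg W=0$, the values of
$\tau$ lie in the well-ordered set
$\frac{1}{n!}\Z_{\geq 0}\times\{1,\dots,n\}$.

\begin{proposition}[Harder--Narasimhan; see {\cite[\S1.3]{HL}}]\label{HN}
The maximum $\tau(W)$ is attained by exactly one subsheaf $F\subset W$. It is
a semistable subbundle, and $H^0(\Hom(F,W/F))=0$.
\end{proposition}

We call $F$ the \textbf{maximal destabilizing subbundle}. Its degree is
positive exactly when the vector bundle $W$ is not semistable.

\section{Deformations with fixed Higgs field}

In this section we show that if $(W,\eta)$ is semistable but $W$ is not, then
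$\tau(W)$ can be lowered without changing $\eta$. We use Grothendieck's
relative Quot scheme.

\begin{proposition}[see {\cite[Theorem 2.2.4]{HL}}]\label{quot}
Let $(W_t)_{t\in\C}$ be a holomorphic family of vector bundles over $X$. The
pairs $(t,S)$, where $S\subset W_t$ is a subsheaf of rank $k$ and degree $e$,
form a complex space $Z_{k,e}$, which represents flat families of the quotients
$W_t/S$. The projection $p:Z_{k,e}\to\C$ is proper.
\end{proposition}

Propositions \ref{moduli} and \ref{quot} are usually stated for algebraic
families. They apply to holomorphic ones because these are, locally on the
base, pulled back from the algebraic families over the usual parameter schemes
(cf.\ \cite[\S5]{Si}).

The first lemma is a standard one and does not involve the Higgs field. Given
a subbundle $F\subset W$ and $\alpha\in\Omega^{0,1}(\so(W))$, let
$\alpha_F\in\Omega^{0,1}(\Hom(F,W/F))$ be the form obtained by restricting
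$\alpha$ to $F$ and projecting to $W/F$.

\begin{lemma}\label{drop}
Let $F$ be the maximal destabilizing subbundle of $W$. If $\alpha_F$ is not
$\dbar$-exact, then the family \eqref{line} satisfies $\tau(W_t)<\tau(W)$ for
all sufficiently small $t\neq 0$.
\end{lemma}

\begin{proof}
For $1\leq k\leq n$, let $e_k$ be the least integer with
$(e_k/k,k)\geq\tau(W)$, and put $Z=\coprod_k Z_{k,e_k}$. A subsheaf of rank $k$
and degree at least $e_k$ contains one of rank $k$ and degree exactly $e_k$, so
$$p(Z)=\{t\in\C\mid\tau(W_t)\geq\tau(W)\}.$$
By Proposition \ref{HN}, the only point of $Z$ over $t=0$ is $z_0=(0,F)$.

A Zariski tangent vector to $Z$ at $z_0$ consists of a number $\lambda\in\C$
and a first-order deformation of $F$ preserved by
$\dbar+\epsilon\lambda\alpha$, where $\epsilon^2=0$. Such a deformation is the
graph of $\epsilon u$, for a smooth section $u$ of $\Hom(F,W/F)$ satisfying
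$$\dbar u+\lambda\alpha_F=0.$$
Since $\alpha_F$ is not exact, $\lambda=0$. Then $u$ is holomorphic, so $u=0$
by Proposition \ref{HN}. The tangent space is zero, and hence $z_0$ is an
isolated point of $Z$. As $p$ is proper, $p(Z\setminus\{z_0\})$ is closed. It
does not contain $0$, so it misses a neighbourhood of $0$.
\end{proof}

\begin{lemma}\label{key}
Let $(W,\eta)$ be a semistable Higgs bundle whose vector bundle $W$ is not
semistable, and let $F$ be the maximal destabilizing subbundle of $W$. There is
a form $\alpha\in\Omega^{0,1}(\so(W))$ such that $\eta\circ\alpha=0$ and
$\alpha_F$ is not $\dbar$-exact.
\end{lemma}

\begin{proof}
Put $r=\rk F$ and $d=\deg F>0$. As $F$ is semistable of positive slope, there
is no non-zero map $F\to F^*$, and so $H^0(S^2F^*)=0$. In particular $Q|_F=0$.
Thus $F$ is isotropic, $r\leq n/2$, and Definition \ref{semistable} gives
$\eta|_F\neq 0$. We can therefore choose a disc $D\subset X$ with coordinate
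$z$, and sections $v$ of $W|_D$ and $f$ of $F|_D$, such that
$$\eta|_D=Q(v,\cdot)\,dz,\qquad Q(v,f)=1.$$

We first find a non-exact form supported in $D$. Define a vector bundle $T$ by
the exact sequence
$$0\longrightarrow T\longrightarrow\Hom(F,W/F)\longrightarrow
S^2F^*\longrightarrow 0,$$
in which $u$ is sent to the symmetric form $Q(ux,y)+Q(x,uy)$ on $F$. This map
is onto because $Q$ induces a surjection $W/F\to F^*$. Since $r\leq n/2<n-1$,
$$\deg T=-nd+(r+1)d<0.$$
As $g\geq 1$, Riemann--Roch gives $H^1(T)\neq 0$, so by Serre duality there is
a non-zero $\omega\in H^0(T^*\otimes K)$. It does not vanish identically on
$D$. Hence there is a smooth section $b$ of $T$, with compact support in $D$,
such that $\int_X\omega(b)\wedge d\bar z\neq 0$. By Stokes' theorem, the class
of $b\,d\bar z$ in $H^1(T)$ is non-zero. It remains non-zero in
$H^1(\Hom(F,W/F))$, because $H^0(S^2F^*)=0$.

We now lift $b$ to $\so(W)$. The natural map $\so(W)\to T$ is onto. Indeed, if
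$\tilde u:F\to W$ lifts an element of a fibre of $T$, the bilinear form
$Q(\tilde u x,y)$ on $F\times W$ is skew on $F\times F$, and so extends to a
skew form on $W\times W$. Let $A$ be a smooth section of $\so(W)$ that lifts
$b$ and has compact support in $D$. Define
\begin{equation}\label{correction}
Bx=Q(f,x)\,Av-Q(Av,x)\,f.
\end{equation}
Then $B$ is skew and has compact support in $D$. It maps $F$ into $F$, because
$F$ is isotropic and contains $f$. Finally $Bv=Av$, because $Q(f,v)=1$ and
$Q(Av,v)=0$.

Let $\alpha=(A-B)\,d\bar z$, extended by zero to $X$. Then
$\alpha_F=b\,d\bar z$ is not exact, and $\eta\circ\alpha=0$ since
\[
Q(v,(A-B)x)=-Q((A-B)v,x)=0.\qedhere
\]
\end{proof}

\section{Topology of the moduli space}

In this section we count the components of $\M$. For $c\in\Z/2$, let
$$\M_c^\circ=\{[W,\eta]\in\M_c\mid W\text{ is a semistable vector bundle}\}.$$
Note that if $W$ is semistable, then $(W,\eta)$ is semistable for every $\eta$.

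\begin{proposition}\label{dense}
The set $\M_c^\circ$ is dense in $\M_c$.
\end{proposition}

\begin{proof}
Let $U\subset\M_c$ be open and non-empty. Among the semistable Higgs bundles
$(W,\eta)$ with $[W,\eta]\in U$, choose one with $\tau(W)$ least. Suppose that
$W$ is not semistable, and consider the family $(W_t,\eta)$ given by the form
$\alpha$ of Lemma \ref{key}. For small $t\neq 0$, this Higgs bundle is
semistable and defines a point of $U$, by Proposition \ref{moduli}. But
$\tau(W_t)<\tau(W)$ by Lemma \ref{drop}, a contradiction. Hence $U$ meets
$\M_c^\circ$.
\end{proof}

\begin{proposition}\label{connected}
The set $\M_c^\circ$ is non-empty and path connected.
\end{proposition}

\begin{proof}
Since $g\geq 1$, there are $a,b\in H^1(X,\Z/2)$ with $ab=c$. Let $L_a$, $L_b$,
$L_{a+b}$ be the flat orthogonal line bundles with first Stiefel--Whitney
classes $a$, $b$, $a+b$. Then
$L_a\oplus L_b\oplus L_{a+b}\oplus\mathcal{O}^{\oplus(n-3)}$ is a special
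orthogonal bundle with $w_2=ab+(a+b)^2=c$, as squares vanish on an orientable
surface. It is a sum of line bundles of degree zero, hence semistable. So
$\M_c^\circ$ is non-empty.

If $W$ is semistable, the path $t\mapsto[W,t\eta]$ joins $[W,0]$ to $[W,\eta]$
in $\M_c^\circ$. It remains to join $[W,0]$ to $[W',0]$ when $W$ and $W'$ are
semistable and have the same $w_2$. They are isomorphic as smooth special
orthogonal bundles, so they are the members $W_0$ and $W_1$ of a family
\eqref{line}. The set of $t$ for which $W_t$ is not semistable is
$\bigcup_{k=1}^n p(Z_{k,1})$. By the proper mapping theorem this is a closed
analytic subset of $\C$. It contains neither $0$ nor $1$, so it is discrete,
and there is a path from $0$ to $1$ that avoids it. The map $t\mapsto[W_t,0]$
sends this path to the required one.
\end{proof}

\begin{theorem}\label{main}
For $n\geq 3$ and $g\geq 1$, the moduli space $\M$ of polystable
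$\SO_0(1,n)$-Higgs bundles has exactly two connected components, $\M_0$ and
$\M_1$.
\end{theorem}

\begin{proof}
The space $\M$ is the disjoint union of the open sets $\M_0$ and $\M_1$. By
Propositions \ref{dense} and \ref{connected}, each of them has a dense subset
that is non-empty and connected. So each is non-empty and connected.
\end{proof}

\begin{remark}
The proof shows why $n=2$ is different. In that case the bundle $T$ in Lemma
\ref{key} is zero, so no orthogonal deformation destroys $F$. Indeed, for
$g\geq 2$ there are then $4g-3$ components \cite{Go}.
\end{remark}

\end{document}
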